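\documentclass[a4paper,11pt,reqno]{article}
\usepackage[plain]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
{\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bfseries}}
\makeatother

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\hat{\mathbb{Z}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\s}{{\rm s}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\cores}{cor}

\title{Optimal Ranges for Homotopy Rational Points\\ of Brauer-Severi Varieties}
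\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract.}
Let $X$ be an $n$-dimensional Brauer-Severi variety over a field $k$ of characteristic zero.
J.~Schmidt showed for $\cd(k)\le 2$ that a homotopy rational point of $X$ is rational as soon as its Chern class vanishes.
We prove that this criterion holds in dimension $n$ over all finite extensions of $k$ if and only if $\vcd(k)\le 2n$, and we classify the homotopy rational points in this range.
For $\vcd(k)\le 2n+1$, a homotopy rational point exists exactly when the class of $X$ lies in the maximal divisible subgroup of the Brauer group.
For every $n$ we give a counterexample in cohomological dimension $2n+2$.
We also determine the fields over which a homotopy rational point always forces splitting, apart from fields of infinite virtual cohomological dimension that carry a non-cyclic division algebra of prime degree.
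\end{quotation}

\section*{Introduction}

\subsection*{Background.}
A \textbf{homotopy rational point} of a variety $X$ over a field $k$ is a homotopy class of sections of the map $\hat{\rm Et}(X)\to B\Gamma_k$ of profinite \'etale homotopy types.
It is called \textbf{rational} if it comes from a point of $X(k)$.
Grothendieck's section conjecture suggests asking which homotopy rational points are rational. Its weak form suggests a second question:
\begin{center}
(\dag)\quad\textit{Must a variety with a homotopy rational point have a rational point?}
\end{center}
Let $k$ have characteristic $0$, and let $X$ be a Brauer-Severi variety of period $d$ with Brauer class $[X]$.
Let $\mathcal L_X$ be the ample generator of $\Pic(X)$.
A homotopy rational point $s$ has a \textbf{Chern class}
\[
 c(s):=s^*\hat c_1[\mathcal L_X]\in H^2(k,\Zh(1)).
\]
Schmidt \cite[Thms.\ B and C]{Schmidt} proved that $X$ splits if and only if $d$ divides $c(s)$. Under the hypothesis $\cd(k)\le 2$ he also proved:
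\begin{center}
(\ddag)\quad\textit{A homotopy rational point $s$ of $X$ is rational if and only if $c(s)=0$.}
\end{center}
Further, he constructed homotopy rational points over $p$-adic fields when $d$ is a power of $p$.

\subsection*{Aim and Results of the paper.}
We want to find the exact range of validity of (\ddag), and to decide when a homotopy rational point exists at all.
Write $X(hk)$ for the set of homotopy rational points, put $\vcd(k)=\cd(k(\sqrt{-1}))$, and let
\[
 D(X):=\{x\in H^2(k,\Zh(1)) : x \bmod d=[X]\text{ in }H^2(k,\mu_d)=\Br(k)[d]\}.
\]
Since $H^2(k,\Zh(1))=\Hom(\Q/\Z,\Br(k))$, the set $D(X)$ is non-empty if and only if $[X]$ lies in the maximal divisible subgroup $\Br(k)_{\rm div}$.
Our starting point is a classification (see Sect.\ \ref{sec:chern}).

\bigskip\noindent{\bf Theorem A.} {\it
Let $X$ be a Brauer-Severi variety of dimension $n\ge1$ over a field $k$ of characteristic $0$.
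The Chern class defines a map $c:X(hk)\to D(X)$.
\begin{enumerate}
\item[\rm(i)] If $\vcd(k)\le 2n+1$, then $c$ is surjective. In particular, $X$ has a homotopy rational point if and only if $[X]\in\Br(k)_{\rm div}$.
\item[\rm(ii)] If $\vcd(k)\le 2n$, then $c$ is bijective. In particular, {\rm(\ddag)} holds for $X$.
\end{enumerate}}

Most of the paper is devoted to showing that neither bound can be improved.
The bound in (ii) is necessary field by field (see Sect.\ \ref{sec:section}).

\bigskip\noindent{\bf Theorem B.} {\it
Let $k$ be any field of characteristic $0$ and let $n\ge 1$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\vcd(k)\le 2n$.
\item[\rm(ii)] {\rm(\ddag)} holds for all $n$-dimensional Brauer-Severi varieties over all finite extensions of $k$.
\end{enumerate}
If $k$ is finitely generated over $\Q$, they are also equivalent to {\rm(\ddag)} for the single variety $\PP^n_k$.}

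\bigskip
In general the finite extensions cannot be omitted (see Rem.\ \ref{rem:extensions}).
One step beyond the bound of Thm.\ A (i), even the existence statement breaks down (see Sect.\ \ref{sec:counter}).

\bigskip\noindent{\bf Theorem C.} {\it
Let $n\ge1$ and let $\ell$ be a prime dividing $n+1$.
There are a field $k$ of characteristic $0$ with $\cd(k)=2n+2$ and an $n$-dimensional Brauer-Severi variety $X/k$ of index $\ell$ such that $[X]\in\Br(k)_{\rm div}$, but $X$ has no homotopy rational point.}

\bigskip
Finally, we turn to (\dag). Consider the following condition on $k$:
\begin{center}
$(*)$\quad\parbox[t]{13cm}{\textit{For each odd prime $\ell$ with $\Br(k)[\ell]\neq0$ there is a non-split cyclic algebra of degree $\ell$ over $k$.}}
\end{center}
The group $\Br(k)[\ell]$ is generated by algebras of degree $\ell$ \cite{Merkurjev}.
So a field violating $(*)$ carries a non-cyclic division algebra of prime degree. Whether such an algebra exists is an open problem of Albert (cf.\ \cite{BV}).
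In Sect.\ \ref{sec:weak} we prove:

\bigskip\noindent{\bf Theorem D.} {\it
Let $k$ be a field of characteristic $0$ which satisfies $\vcd(k)<\infty$ or $(*)$.
Then {\rm(\dag)} has a positive answer for all Brauer-Severi varieties over $k$ if and only if $\Br(k)_{\rm div}=0$.
Under $(*)$, this happens if and only if $2\Br(k)=0$.}

\bigskip
Two questions remain open. We cannot treat (\dag) for fields of infinite virtual cohomological dimension violating $(*)$, if there are any.
We also have no complete existence criterion for an individual $X$ when $\vcd(k)>2\dim X+1$.

The obstruction theory behind Thm.\ A is standard, see \cite{Quick,HS}; its use for the injectivity of $c$ follows \cite{Schmidt}.
For $\cd(k)\le2$ it formally gives a homotopy rational point on every geometrically simply connected variety.
Thus the restriction to $p$-primary periods hoped for in \cite{Schmidt} does not hold, but we do not claim this special case as new.
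Sections of the \'etale $2$-type of a Brauer-Severi variety were studied by Haydon \cite{Haydon}.
Other borrowed ideas are credited where they are used.

\subsection*{Notation.}
All fields have characteristic $0$, and $n\ge 1$.
We write $k^\s$ for an algebraic closure, $\Gamma_k$ for the absolute Galois group, $B_k=B\Gamma_k$ and $X^\s=X\otimes_kk^\s$.
Cohomology is continuous cohomology, and $T_\ell$ denotes the $\ell$-adic Tate module.

We work in the homotopy theory of profinite spaces \cite{Quick}, so fibres and limits are homotopy fibres and homotopy limits.
A variety and its profinite \'etale homotopy type are denoted by the same letter.
The fibre of $X\to B_k$ is $X^\s$ \cite{HHWa}.
The homotopy type of $X^\s$ is invariant under extensions of algebraically closed fields and is compatible with products \cite{HHWb}. Over $\mathbb C$ it is the profinite completion of the space of complex points \cite{AM}.
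For profinite spaces $A$ and $Y$ over $B$, we write $\Sec(A,Y)$ for the space of maps $A\to Y$ over $B$. Thus $X(hk)=\pi_0\Sec(B_k,X)$.
For a local system $M$ on $B$, the Eilenberg-MacLane fibration $K_B(M,q)\to B$ satisfies $\pi_i\Sec(A,K_B(M,q))=H^{q-i}(A,M)$.

A \textbf{symbol} is a cup product of Kummer classes.
By the norm residue theorem \cite{Voevodsky}, $H^q(L,\Z/r(q))$ is generated by symbols for every field $L$ and all $q,r\geq 1$.

\section{Sections of spherical fibrations}

Let $B$ be a connected profinite space. Let $Y\to B$ be a map whose fibre is the profinite (resp.\ pro-$\ell$) completion of a sphere of odd dimension $m\ge3$.
Write $\pi_j$ for the local system of $j$-th homotopy groups of the fibres; it is finite for $j>m$.
Then $Y$ is the limit of its fibrewise Postnikov tower $(P_jY)_{j\ge m}$, and $P_jY$ is the fibre over $B$ of a map $P_{j-1}Y\to K_B(\pi_j,j+1)$.

\begin{lem}\label{lem:obstruction}
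Let $A\to B$ be a map, with $A$ possibly empty. Suppose that $H^q(B,A;M)=0$ for all $q>e$ and all finite (resp.\ finite $\ell$-primary) local systems $M$ on $B$.
\begin{enumerate}
\item[\rm(i)] The fibres of $\Sec(B,Y)\to\Sec(A,Y)$ are non-empty if $e\le m$, and connected if $e<m$.
\item[\rm(ii)] If $A$ is empty and $e\le m+1$, then every section of $P_mY$ lifts to $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $H^e(B,A;-)$ is right exact on the finite coefficients in question. So the Milnor sequence gives $H^q(B,A;\pi_m)=0$ for $q>e$ as well.
Fix a section over $A$.
The obstruction to lifting an extension of it from $P_{j-1}Y$ to $P_jY$ lies in $H^{j+1}(B,A;\pi_j)$.
If it vanishes, the components of the space of lifts form a torsor under $H^j(B,A;\pi_j)$.
Both claims follow, because the limit of a tower of connected spaces along maps with connected fibres is connected.
\end{proof}

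\subsection*{Real fields.}
Let $I_k\subset\Gamma_k$ be the profinite set of elements of order $2$. Let $A_k\to B_k$ be its homotopy quotient by the conjugation action of $\Gamma_k$.
If $k$ is not formally real, $A_k$ is empty.
Otherwise, by Artin-Schreier theory, $\Gamma_{k(\sqrt{-1})}$ acts freely on $I_k$ and the quotient is the profinite set $Z_k$ of orderings of $k$.
The remaining group $C_2$ of order $2$ acts trivially on $Z_k$. Hence
\[
 A_k\simeq Z_k\times BC_2,
\]
functorially in $k$. In particular $A_k\to B_\Q$ factors through $A_\Q\simeq BC_2\simeq B_{\mathbb R}$.

\begin{lem}\label{lem:relative}
If $\vcd(k)\le e$ and $e\ge1$, then $H^q(B_k,A_k;M)=0$ for all $q>e$ and all finite $\Gamma_k$-modules $M$.
\end{lem}

\begin{proof}
The restriction $H^q(B_k,M)\to H^q(A_k,M)$ is bijective for $q>e$.
For $M$ of odd order both sides vanish. For $2$-primary $M$ this is Scheiderer's profinite version of Brown's theorem \cite[\S12]{Scheiderer}; for non-real $k$ it is Serre's equality $\cd(k)=\vcd(k)$.
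Thus relative cohomology vanishes in degrees $>e+1$ and is right exact in degree $e+1$.
On a module induced from a $\Gamma_{k(\sqrt{-1})}$-module $M'$, its value in this degree is $H^{e+1}(B_{k(\sqrt{-1})},Z_k;M')=0$.
Every $M$ is a quotient of such an induced module.
\end{proof}

From now on, $S$ denotes $\mathbb A^{n+1}\smallsetminus\{0\}$ over the field at hand, pointed by $(1,0,\dots,0)$.
Its geometric homotopy type is the completed sphere $\hat S^{2n+1}$, with $\pi_{2n+1}=\Zh(n+1)$.
The bundle $\mathcal O(1)$ is trivial on $S$, and $S^\s$ is the $2$-connected cover of $(\PP^n)^\s$. So we have a fibre sequence over $B_k$
\begin{equation}\label{eq:hopf}
 S\longrightarrow \PP^n\xrightarrow{\ \hat c_1[\mathcal O(1)]\ }K_{B_k}(\Zh(1),2).
\end{equation}

\begin{lem}\label{lem:sullivan}
The space $\Sec(A_k,S)$ is non-empty and connected, and $H^2(A_k,\Zh(1))=0$.
\end{lem}

\begin{proof}
The cohomology group is $H^2(C_2,C(Z_k,\Zh))$, where $C(-,-)$ denotes continuous maps and $C_2$ acts by $-1$. It vanishes because the coefficients have no non-zero invariants.

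By the comparison theorem over $\mathbb R$ \cite{Cox}, $\Sec(A_k,S)=\Map(Z_k,Q)$. Here $Q=(\hat S^{2n+1})^{hC_2}$ is the profinite space of homotopy fixed points of complex conjugation.
It is the product of its $\ell$-primary factors.
For odd $\ell$ the factor is connected, since $H^j(C_2,\pi_j)=0$.
The Sullivan conjecture, proved in \cite{Carlsson,Lannes}, states that $(Y^{C_2})^\wedge_2\simeq(Y^\wedge_2)^{hC_2}$ for a finite $C_2$-complex $Y$.
So the factor at $2$ is the $2$-completion of $S^n$, which is connected as $n\ge 1$.

Write $Q$ as the limit of a tower of pointed $\pi$-finite spaces $Q_i$.
Then $\lim\pi_0\Map(Z_k,Q_i)=C(Z_k,\lim\pi_0Q_i)$ is a point.
The tower of groups $\pi_1\Map(Z_k,Q_i)=C(Z_k,\pi_1Q_i)$ is Mittag-Leffler, because the tower of finite groups $\pi_1Q_i$ is.
Hence $\Map(Z_k,Q)$ is connected.
\end{proof}

\section{The Chern class of a homotopy rational point}\label{sec:chern}

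Let $X/k$ be a Brauer-Severi variety of dimension $n$ and period $d$.
The bundle $\mathcal L_X$ becomes $\mathcal O(d)$ over $k^\s$.
We normalize the sign of $[X]$ so that it is the obstruction to descending $\mathcal O(1)$ to $X$ (cf.\ \cite[Sect.\ 5.4]{GS}).
The first claim of the next lemma is a slightly sharper form of \cite[Thm.\ 4.3 (i)]{Schmidt}.

\begin{lem}\label{lem:chern}
The reduction of $\hat c_1[\mathcal L_X]$ in $H^2(X,\mu_d)$ is the pullback of $[X]\in H^2(k,\mu_d)$.
Every $s\in X(hk)$ satisfies $c(s)\in D(X)$ and $c(s)^{n+1}=0$.
\end{lem}

\begin{proof}
To an \'etale $k$-algebra $k'$ attach the groupoid of $d$-th roots of $\mathcal L_X$ on $X\otimes_kk'$.
This is a $\mu_d$-gerbe over $k$, and its class is $[X]$.
Its pullback to $X$ maps to the $\mu_d$-gerbe of local $d$-th roots of $\mathcal L_X$, whose class is $\hat c_1[\mathcal L_X]\bmod d$.
A morphism of $\mu_d$-gerbes is an equivalence. This proves the first claim, and hence $c(s)\in D(X)$.
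Since $\mathcal L_X$ is very ample, $X$ is covered by $n+1$ open sets on which $\mathcal L_X$ is trivial. Therefore $\hat c_1[\mathcal L_X]^{n+1}=0$.
\end{proof}

\begin{proof}[Proof of Thm.\ A]
Put $B=B_k$ and $A=A_k$.
Let $G\to B$ be the pullback of $K_B(\Zh(1),2)\to K_B(\mu_d,2)$ along the section $[X]$.
By Kummer theory, $H^1(k,\Zh(1))\to H^1(k,\mu_d)$ is surjective. So the long exact homotopy sequence gives
\[
 \pi_0\Sec(B,G)=D(X).
\]
By Lem.\ \ref{lem:chern}, $\hat c_1[\mathcal L_X]$ lifts to a map $X\to G$ over $B$, and this map induces $c$.
The fibre of $G\to B$ is $K(d\Zh(1),2)$, and $\hat c_1[\mathcal O(d)]$ maps $\pi_2(X^\s)$ isomorphically onto $d\Zh(1)$.
Thus $G$ is the second fibrewise Postnikov stage of $X$, and $X\to G$ has fibre $\hat S^{2n+1}$.

Let $g$ be a section of $G$, and let $Y\to B$ be the pullback of $X\to G$ along $g$.
The fibre of $\Sec(B,X)\to\Sec(B,G)$ over $g$ is $\Sec(B,Y)$.
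We claim that $\Sec(A,Y)$ is non-empty and connected.
As $g$ exists, $[X]$ lies in $\Br(k)_{\rm div}$, so $X$ splits over every real closure of $k$.
Each ordering therefore has an open and closed neighbourhood over which $A\to B$ factors through $B_{k'}$ for some finite splitting field $k'$ of $X$.
A finite partition of $Z_k$ now gives $X\times_BA\simeq\PP^n\times_BA$.
By functoriality of Postnikov stages, this identifies $X\to G$ over $A$ with the second map of (\ref{eq:hopf}).
By Lem.\ \ref{lem:sullivan}, $g|_A$ is homotopic to the zero section. Hence $Y\times_BA\simeq S\times_BA$, and the claim follows from the same lemma.

By Lem.\ \ref{lem:obstruction} (i) and Lem.\ \ref{lem:relative}, $\Sec(B,Y)$ is non-empty if $\vcd(k)\le2n+1$, and connected if $\vcd(k)\le 2n$.
This gives the surjectivity resp.\ bijectivity of $c$.

Rational points have Chern class $0$ by Hilbert 90.
Conversely, if $c(s)=0$, then $[X]=0$ and $X$ has a rational point $x$. If $c$ is injective, then $s=x$.
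\end{proof}

\begin{rem}
Over a number field, Thm.\ A identifies $X(hk)$ with $D(X)$ for every $X$. This set is non-empty if and only if $X$ splits at all real places.
For $k$ of transcendence degree $e$ over $\Q$ or $\Q_p$, the existence criterion applies when $e\le 2n-1$ and the classification applies when $e\le 2n-2$.
\end{rem}

\section{An analogue for the section conjecture: the exact range}\label{sec:section}

Put $m=2n+1$.
Over $B_k$, the space $S$ is the product of its fibrewise pro-$\ell$ completions $S_\ell$.
The base point identifies $P_mS_\ell$ with $K_{B_k}(\Z_\ell(n+1),m)$.
So a section of $S_\ell$ has a \textbf{degree} in $H^{m}(k,\Z_\ell(n+1))$.

\begin{lem}\label{lem:degree}
If $S_\ell\to B_k$ has a section of non-zero degree, then {\rm(\ddag)} fails for $\PP^n_k$.
\end{lem}

\begin{proof}
Use the base point at the other primes to get a section $\sigma$ of $S$. Its image $s$ in $\PP^n$ has $c(s)=0$ by (\ref{eq:hopf}).
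Since $\mathbb A^1_k\simeq B_k$, all rational points of $\PP^n$ are homotopic, and the same holds for $S$.
If $s$ were rational, $\sigma$ would therefore factor through the fibre $\Gm$ of $S\to\PP^n$ over the base point.
The inclusion $\lambda\mapsto(\lambda,0,0,\dots)$ of this fibre is $\mathbb A^1$-homotopic to $\lambda\mapsto(\lambda,1,0,\dots)$, and then to a constant map.
Thus $\sigma$ would have degree $0$.
\end{proof}

When $\cd(k)$ is large, there are many potential obstructions to realizing a given degree.
We first deal with them over a field $L$ containing $\mu_{\ell^\infty}$.
There we fix an isomorphism $\Z_\ell(1)\cong\Z_\ell$, and symbols come from maps to spheres.
(For the stable motivic counterpart of this principle see \cite{BBX}.)

Let $\Sigma$ be the pro-$\ell$ completion of $S^m$.
As a pointed fibration, $S_\ell\to B_L$ is the product $\Sigma\times B_L$.
It suffices to see this for $L=\Q(\mu_{\ell^\infty})$, where $\cd_\ell(L)\le1$.
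There the Postnikov tower shows that $\pi_m\Sec(B_L,S_\ell)\to H^0(L,\Z_\ell(n+1))=\Z_\ell$ is onto, and a preimage of $1$ is a trivialization.
Put $G_j=[B_L,\Omega P_j\Sigma]$ for $j\ge m$. These are groups, and $G_m=H^{2n}(L,\Z_\ell)$.

\begin{lem}\label{lem:loops}
Let $L$ contain $\mu_{\ell^\infty}$.
Every symbol in $G_m$ lifts to $[B_L,\Omega\Sigma]$, and $G_j\to G_{j-1}$ is surjective for all $j>m$.
\end{lem}

\begin{proof}
Let $q\ge2n$. Elements $a_1,\dots,a_q\in L^\times$ and $\theta\in\pi_{q+1}\Sigma$ define a map
\[
 B_L\xrightarrow{(a_1,\dots,a_q)}B\Z_\ell^{\,q}=((S^1)^q)^\wedge_\ell\longrightarrow (S^q)^\wedge_\ell\xrightarrow{\ \theta\ }\Omega\Sigma ,
\]
where the middle arrow is the collapse onto the top cell.
Call its images in the groups $G_j$ \emph{special}. The case $q=2n$ proves the first claim.

For $j>m$ there is an exact sequence of groups
\[
 H^{j-1}(L,\pi_j)\longrightarrow G_j\longrightarrow G_{j-1}\xrightarrow{\ o\ }H^j(L,\pi_j).
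\]
For $q=j-1$, the special element above is the image of $\pm(a_1)\cup\dots\cup(a_q)\otimes\theta$.
These classes generate $H^{j-1}(L,\pi_j)$ by the norm residue theorem.
Special elements lift to all stages. By induction, the kernel of each $G_j\to G_m$ is therefore generated by special elements.

We now prove surjectivity by induction on $j$, so we may assume that $G_{j-1}\to G_m$ is onto.
Let $\ell^r$ annihilate $\pi_j$.
The group $G_m/\ell^r$ embeds in $H^{2n}(L,\Z/\ell^r)$, so it is generated by symbols.
Hence $G_{j-1}$ is generated by special elements and $\ell^r$-th powers. The homomorphism $o$ kills both.
\end{proof}

\begin{prop}\label{prop:exotic}
Suppose that $k$ contains $\mu_\ell$, and also $\mu_4$ if $\ell=2$.
If $H^{2n+1}(k,\Z/\ell)\ne0$, then $S_\ell\to B_k$ has a section whose degree is non-zero modulo $\ell$.
\end{prop}

\begin{proof}
Let $L=k(\mu_{\ell^\infty})$. The group $\Delta=\Gal(L/k)$ is trivial or isomorphic to $\Z_\ell$; let $\gamma$ be a topological generator.
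Put $N_q=H^q(L,\Z/\ell)$.
For a finite $\ell$-primary $\Delta$-module $M$ we have exact sequences
\begin{equation}\label{eq:HS}
 0\to H^1(\Delta,H^{q}(L,M))\to H^{q+1}(k,M)\to H^{q+1}(L,M)^\Delta\to0 .
\end{equation}
If $\Delta\ne1$, then $H^1(\Delta,-)$ is the cokernel of $\gamma-1$.

\smallskip\noindent\textbf{Case 1: $H^1(\Delta,N_{2n})\ne0$.}
The natural map from $\Sec(B_k,S_\ell)$ to the homotopy equalizer of $1$ and $\gamma$ on $\Sec(B_L,S_\ell)$ is an equivalence.
Indeed, both sides commute with limits in the fibration, so the Postnikov tower reduces us to $K_{B_k}(M,q)$ with $M$ finite and $\ell$-primary.
There the claim says that $R\Gamma(k,M)$ is the fibre of $\gamma-1$ on $R\Gamma(L,M)$, which holds since $\Delta\cong\Z_\ell$.

Choose a symbol $z\in H^{2n}(L,\Z_\ell)$ with non-zero image in $N_{2n}/(\gamma-1)$.
By Lem.\ \ref{lem:loops} it lifts to a loop in $\Sec(B_L,S_\ell)$ at the base section.
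The base section together with this loop is a point of the equalizer, hence a section over $B_k$.
By naturality for $S_\ell\to K_{B_k}(\Z/\ell(n+1),m)$, its degree modulo $\ell$ is, up to sign, the image of $z$ under the injection in (\ref{eq:HS}). So it is non-zero.

\smallskip\noindent\textbf{Case 2: $H^1(\Delta,N_{2n})=0$.}
We first show, for all finite $\ell$-primary $\Delta$-modules $M$, that
\begin{equation}\label{eq:inj}
 H^j(k,M)\to H^j(L,M)\quad\text{is injective for }j\ge 2n+1 .
\end{equation}
We may assume $\Delta\neq 1$. Then $\gamma^{\ell^r}-1=(\gamma-1)^{\ell^r}$ is surjective on $N_{2n}$ for every $r$.
For $q\ge2n$, the group $N_q$ is generated by products $x\cup y$ with $x\in N_{2n}$.
Choose $r$ such that $\gamma^{\ell^r}$ fixes $y$, and write $x=(\gamma^{\ell^r}-1)x'$.
Then $x\cup y=(\gamma^{\ell^r}-1)(x'\cup y)$. So $\gamma-1$ is surjective on $N_q$.
By the norm residue theorem, $H^q(L,-)$ preserves surjections of finite abelian $\ell$-groups for all $q$, so it is exact on such groups.
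As $\Delta$ is a pro-$\ell$ group, $H^q(L,M)$ is thus a successive extension of copies of $N_q$.
Hence $\gamma-1$ is surjective on it, and (\ref{eq:inj}) follows from (\ref{eq:HS}).

Choose $a\in k^\times$ and $\bar z\in H^{2n}(k,\Z/\ell(n))$ with $(a)\cup\bar z\ne0$.
The obstructions to lifting $\bar z$ successively to the groups $H^{2n}(k,\Z/\ell^r(n))$ lie in $H^{2n+1}(k,\Z/\ell)$ and vanish over $L$.
By (\ref{eq:inj}), $\bar z$ lifts to a class $z\in H^{2n}(k,\Z_\ell(n))$.

Now consider $\Gm\to B_k$, pointed by $1$.
Cup product with the Kummer class of the coordinate gives isomorphisms $H^j(k,M(-1))\cong H^{j+1}(\Gm,B_k;M)$.
So $z$ defines a pointed map $\Gm\to P_mS_\ell$ over $B_k$.
Suppose it has been lifted to a pointed map to $P_{j-1}S_\ell$, where $j>m$.
The next obstruction lies in $H^j(k,\pi_j(-1))$.
The group $\Gamma_k$ acts on $\pi_j$ through $\Delta$, because $S_\ell$ is trivial over $L$.
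Over $L$, pointed maps $\Gm\to P_jS_\ell$ are the same as maps $B_L\to\Omega P_j\Sigma$.
Thus the obstruction vanishes over $L$ by Lem.\ \ref{lem:loops}, and over $k$ by (\ref{eq:inj}).
In the limit we get a map $\Gm\to S_\ell$.
Its composite with the point $a\in\Gm(k)$ is a section of degree $\pm(a)\cup z$.
\end{proof}

\begin{proof}[Proof of Thm.\ B]
By Thm.\ A, (i) implies (ii).
Suppose that $\cd_\ell(k(\sqrt{-1}))>2n$ for some prime $\ell$.
Then a Sylow $\ell$-subgroup of $\Gamma_{k(\sqrt{-1})}$ has a non-zero class in $H^{2n+1}(-,\Z/\ell)$.
This class is defined over a finite extension $k'$ of $k(\sqrt{-1},\mu_\ell)$.
By Prop.\ \ref{prop:exotic} and Lem.\ \ref{lem:degree}, (\ddag) fails for $\PP^n_{k'}$. So (ii) implies (i).

Now let $k$ be finite over $\Q(t_1,\dots,t_e)$, with $\vcd(k)>2n$. Then $e\ge2n-1$.
Choose an odd prime $\ell$ not dividing $[k:\Q(t_1,\dots,t_e)]$, and put $k_0=\Q(t_1,\dots,t_{2n-1})$.
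There is a class $\beta\neq0$ in $H^2(\Q,\Z/\ell(2-n))$.
Indeed, the local invariants above a totally split prime show that every character of $\Gal(\Q(\mu_\ell)/\Q)$ occurs in $\Br(\Q(\mu_\ell))[\ell]$.
The class
\[
 \beta\cup(t_1)\cup\dots\cup(t_{2n-1})\in H^{2n+1}(k_0,\Z/\ell(n+1))
\]
is non-zero over $\Q(t_1,\dots,t_e)$, by taking residues. It stays non-zero over $k$ by the choice of $\ell$.
As $\cd_\ell(k_0)\le2n+1$, it lifts to $\Z_\ell(n+1)$-coefficients, and the lift is the degree of a section by Lem.\ \ref{lem:obstruction} (ii).
Restrict this section to $k$ and apply Lem.\ \ref{lem:degree}.
\end{proof}

\begin{rem}\label{rem:extensions}
For general $k$, the validity of (\ddag) for $\PP^n_k$ alone does not imply $\vcd(k)\le2n$.
Let $\ell>n+1$. Let $k_0$ be a field whose Galois group is torsion-free, procyclic, of order prime to $\ell$, and surjects onto ${\rm Aut}(\mu_\ell)$.
The Hahn series field $k$ over $k_0$ with value group $\Z_{(\ell)}^{2n+1}$ has Galois group $\Z_\ell(1)^{2n+1}\rtimes\Gamma_{k_0}$.
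So $\cd_\ell(k)=2n+1$, and $\cd_p(k)\le1$ for $p\ne\ell$.
But $H^{2n+1}(k,\Z_\ell(n+1))=\Z_\ell(-n)^{\Gamma_{k_0}}=0$. Hence $\Sec(B_k,S)$ is connected, and (\ddag) holds for $\PP^n_k$ by (\ref{eq:hopf}).
\end{rem}

\section{An analogue for the weak section conjecture}\label{sec:weak}

We need a source of homotopy rational points that does not depend on cohomological dimension.
In place of the genus $1$ curves of \cite{Schmidt} we use polygons of affine lines.
Let $\psi:\Gamma_{k'}\to\Z_\ell$ be a continuous homomorphism, $f\in k'^\times$, and $N>1$ a power of $\ell$.
We write $(\psi,f)_N\in\Br(k')$ for the class of the cyclic algebra given by $\psi\bmod N$ and $f$.

\begin{lem}\label{lem:polygon}
Let $k'/k$ be finite. Then $\cores_{k'/k}(\psi,f)_N$ is the class of a Brauer-Severi variety over $k$ with a homotopy rational point.
\end{lem}

\begin{proof}
Define $g\in{\rm PGL}_N(k')$ by $ge_i=e_{i+1}$ for $0\le i<N-1$ and $ge_{N-1}=fe_0$. It has order $N$.
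The twist $X'$ of $\PP^{N-1}_{k'}$ by $g^{\psi}$ has class $\pm(\psi,f)_N$ (see \cite[Sect.\ 2.5]{GS}). We may ignore the sign, replacing $f$ by $f^{-1}$ if necessary.

Let $\Pi_r$ be the polygon obtained from $\Z/rN\times\mathbb A^1_{k'}$ by glueing $(i,1)$ to $(i+1,0)$.
The $\Pi_r$ form an inverse system of finite \'etale coverings, and $\Z_\ell\subset\Zh$ acts on it by rotations.
The morphism
\[
 \Pi_1\to\PP^{N-1},\qquad (i,t)\mapsto g^i[(1-t)e_0+te_1],
\]
is well defined and equivariant.
Twisting by $\psi$ gives an inverse system $(\Pi_r')$ of affine $k'$-curves mapping to $X'$.

Let $R_r$ be the Weil restriction of $\Pi'_r$ to $k$.
Then $R_r^\s$ is a product of $[k':k]$ polygons, so it has the homotopy type $B(r\Zh)^{[k':k]}$. The transition maps are the obvious inclusions.
The limit of these spaces is contractible, so $\lim_rR_r\to B_k$ is an equivalence.
This yields a homotopy rational point of the Weil restriction $R_{k'/k}X'$.
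Finally, the twisted Segre embedding maps $R_{k'/k}X'$ to a Brauer-Severi variety of class $\cores_{k'/k}[X']$ (see \cite[Lem.\ 10]{Bresciani}).
\end{proof}

The next argument is in the spirit of Merkurjev's construction of divisible subgroups in Brauer groups \cite{Merkurjev}.

\begin{prop}\label{prop:cyclic}
Suppose that every Brauer-Severi variety over $k$ with a homotopy rational point splits.
Then every cyclic algebra of odd prime degree over $k$ splits, and $2\Br(k)[2^\infty]=0$.
\end{prop}

\begin{proof}
Fix a prime $\ell$. By Lem.\ \ref{lem:polygon}, all classes $\cores_{k'/k}(\psi,f)_N$ vanish.
Write the $\ell$-adic cyclotomic character of $k$ as $\omega\rho$, where $\omega$ has finite order and $\rho$ has values in $1+2\ell\Z_\ell$.
The character $\omega$ cuts out $k_1=k(\mu_{2\ell})$. The character $\rho$ cuts out a trivial extension or a $\Z_\ell$-extension.
If $k'/k$ is a finite layer of the latter, then every element of $k^\times$ is a norm from $k'$, because the classes $(\psi,f)_N$ over $k$ vanish.

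Given $r$, choose the layer $k'$ so that $\Z/\ell^r(\omega)\cong\mu_{\ell^r}$ over $k'$.
Kummer theory over $k'$ and corestriction show that $H^1(k,\Z/\ell^r(\omega))\to H^1(k,\mu_\ell)$ is surjective.
It follows by induction on $r$ that $H^1(k,\Z/\ell^{r+1}(\omega))\to H^1(k,\Z/\ell^r(\omega))$ is surjective:
after subtracting a liftable class, a given class comes from the submodule $\Z/\ell^{r-1}(\omega)$, where the induction hypothesis applies.
Consequently, for every $a\in k^\times$, the mod $\ell$ Kummer character of $a$ over $k_1$ lifts to a homomorphism $\Gamma_{k_1}\to\Z_\ell$.

Let $J\subset\Br(k_1)$ be generated by all classes $(\psi,f)_N$ over $k_1$.
This group is divisible and is killed by $\cores_{k_1/k}$.
We have just seen that it contains the symbol algebras $(a,f)$ of degree $\ell$ with $a\in k^\times$ and $f\in k_1^\times$.

Let $\ell$ be odd. A cyclic algebra of degree $\ell$ over $k$ becomes such a symbol algebra over $k_1$.
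So its class is killed by $[k_1:k]$, which is prime to $\ell$, and it splits.

Let $\ell=2$. As $[k_1:k]\le2$, the symbols $\{a,f\}$ with $a\in k^\times$ generate $K_2(k_1)$ by the Bass-Tate lemma (see \cite[Sect.\ 7.2]{GS}).
So $J$ contains $\Br(k_1)[2]$. Being divisible, it equals $\Br(k_1)[2^\infty]$.
Thus restriction followed by corestriction is zero on $\Br(k)[2^\infty]$, and this group is killed by $2$.
\end{proof}

\begin{proof}[Proof of Thm.\ D]
If $2\Br(k)=0$, then $\Br(k)_{\rm div}=0$. If $\Br(k)_{\rm div}=0$, then (\dag) has a positive answer by Lem.\ \ref{lem:chern}.

Conversely, assume a positive answer.
If $\vcd(k)$ is finite, represent a class in $\Br(k)_{\rm div}$ by a Brauer-Severi variety of dimension at least $\vcd(k)$.
This variety has a homotopy rational point by Thm.\ A, so the class is zero.
If $(*)$ holds, Prop.\ \ref{prop:cyclic} gives $2\Br(k)=0$.
\end{proof}

\section{A counterexample}\label{sec:counter}

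We now prove Thm.\ C. Fix $n$ and a prime $\ell$ dividing $n+1$.
By Lem.\ \ref{lem:chern}, it suffices to arrange that $D(X)$ is non-empty and that \emph{every} $x\in D(X)$ has $x^{n+1}\ne0$.
So we must control all of $H^2(k,\Z_\ell(1))$.
We take for $k$ a function field over a field $F$ that has cohomological dimension $1$ but still admits weight arguments.

\subsection*{The field of constants.}
Let $j$ and $u$ be indeterminates, $K_0=\Q(\mu_\ell,j)$ and $K=K_0(u)$.
Let $E/K_0$ be an elliptic curve with invariant $j$.
We use three algebraic extensions.
\begin{itemize}
\item $F_0/K_0$ is cut out by $\Gamma_{K_0}\to{\rm PGL}(T_\ell E)$. As $j$ is transcendental, its Galois group is open in ${\rm PGL}_2(\Z_\ell)$.
\item $K^{\rm sym}$ is the compositum of all Galois extensions of $K$ whose group is a finite symmetric group.
\item $K^{\rm nr}$ is the algebraic closure of $K$ in $K_0^\s(\!(u)\!)$.
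\end{itemize}
Put
\[
 M=F_0K^{\rm sym},\qquad F=M\cap K^{\rm nr}.
\]
Then $F_0K\subset F\subset K_0^\s(\!(u)\!)$.
The first lemma adapts the method of Fried and Jarden \cite[Ch.\ 18]{FJ} for finding points over symmetric extensions.

\begin{lem}\label{lem:cd}
We have $\cd(F)\le1$.
\end{lem}

\begin{proof}
We show that $\Br(F')=0$ for every finite extension $F'/F$.
A given class comes from a Brauer-Severi variety over a finite extension $K'\subset F'$ of $K$. Let $Y$ be its Weil restriction to $K$.
It suffices to find a point in $Y(F)$.
Finite extensions of $K^{\rm nr}$ have trivial Brauer group, so there is a point $p\in Y(K^{\rm nr})$.
We may assume $\dim Y>0$. By Bertini's theorem there is a smooth projective geometrically integral curve $C\subset Y$ over $K$ through $p$.

Embed $C$ by a line bundle of sufficiently large degree $N$. Then some hyperplane over $K$ passes through $p$ and is transversal to $C$.
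A general pencil containing this hyperplane has no base point on $C$, and it meets the dual hypersurface transversally in smooth points.
It defines a map $f:C\to\PP^1$ with simple branching that is \'etale at $p$ and has $f(p)=0$.
The geometric monodromy group of $f$ is transitive and generated by transpositions, so it is the full symmetric group $\mathfrak S_N$.

As $K^{\rm nr}$ is henselian, there is an $r$ such that $f^{-1}(bu^r)$ has a $K^{\rm nr}$-point for every $b\in\Q$.
By Hilbert's irreducibility theorem over the finitely generated field $K$, we can choose $b\in\Q$ so that this fibre has Galois group $\mathfrak S_N$.
That point is then defined over $K^{\rm sym}\cap K^{\rm nr}\subset F$.
\end{proof}

The second lemma is a weight argument in the style of Katz and Lang \cite{KL}.

\begin{lem}\label{lem:weights}
Let $L/F$ be a finitely generated field extension. Every continuous homomorphism $\Gamma_L\to\Z_\ell$ vanishes on $\Gamma_{LF^\s}$.
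\end{lem}

\begin{proof}
We claim that no open subgroup of $\Gal(M/K)$ has a non-zero continuous homomorphism to $\Z_\ell$.
This property is stable under extensions of profinite groups, so we check it on three pieces.

The group $\Gal(M/K^{\rm sym})$ is a closed normal subgroup of an open subgroup of ${\rm PGL}_2(\Z_\ell)$. Its Lie algebra is therefore $0$ or $\mathfrak{sl}_2$, and it has the property.
Let $H\subset\Gal(K^{\rm sym}/K)$ be the subgroup fixing all $\mathfrak S_N$-extensions with $N\le4$.
The quotient by $H$ is solvable of finite exponent, so it has the property too.
Finally, $H$ is a subdirect product of alternating groups of degree $\geq 5$, hence a product of finite simple groups.
The torsion elements are dense in each of its open subgroups. This proves the claim.

Consequently, for $K'/K$ finite, a continuous character $\Gamma_{K'}\to\Z_\ell^\times$ that is trivial on $\Gamma_{MK'}$ has finite order.

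After a finite extension of constants, $L$ is the function field of $Y\otimes_{K'}FK'$. Here $K'/K$ is finite and $Y/K'$ is smooth, projective and geometrically integral.
The given homomorphism restricts to a $\Gamma_{MK'}$-invariant class $\varphi\in H^1(K^\s(Y),\Z_\ell)$.
Its residue along a prime divisor of $Y^\s$ is an element of $\Z_\ell(-1)$ fixed by $\Gamma_{MK''}$ for some finite $K''/K'$.
The cyclotomic character of $K''$ has infinite order, so this residue is zero.
By purity, $\varphi$ lies in $H^1(Y^\s,\Z_\ell)$.

The space $H^1(Y^\s,\Q_\ell)^{\Gamma_{MK'}}$ is stable under $\Gamma_{K'}$, and its determinant has finite order.
Spread $Y$ out over a finitely generated ring.
By Weil's theorem, the Frobenius element at a closed point with residue field $\mathbb F_q$ has eigenvalues of absolute value $q^{1/2}$ on this space.
So the space is zero, and $\varphi=0$.
\end{proof}

\subsection*{The Brauer class.}
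Let $V_0=E^{2n}$.
To detect its cohomology at the generic point we degenerate to Tate curves, following Gabber's appendix to \cite{CT}.
Choose real numbers $r_1,\dots,r_{2n}$ which, together with $1$, are linearly independent over $\Q$.
Let $\Omega$ be the field of Hahn series in $z$ over $\mathbb C$ with exponents in $\Q\oplus\bigoplus_i\Z r_i$.
It is complete, and $\Gamma_\Omega=\Zh(1)^{2n}$.
Over $\Omega$ and its extensions we identify $\Zh(1)$ with $\Zh$.

Embed $K_0^\s$ in the algebraically closed subfield of series with rational exponents, so that $E$ becomes the Tate curve with parameter $z$.
The elements $z^{r_i}\in\Omega^\times/z^\Z=E(\Omega)$ define a point $p\in V_0(\Omega)$.
The induced map $\Gamma_\Omega\to(T_\ell E)^{2n}$ is given by the Kummer characters of the $z^{r_i}$.
It identifies the maximal pro-$\ell$ quotient of $\Gamma_\Omega$ with a direct summand. Hence
\[
 p^*:H^*(V_0^\s,\Z_\ell)\to H^*(\Omega,\Z_\ell)={\textstyle\bigwedge^*}\Z_\ell^{2n}
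\]
is surjective.
In particular, $p$ lies over the generic point of $V_0\otimes K_0^\s$, since all other points have residue fields of cohomological dimension $<2n$.
Choose $\bar y\in H^2(V_0^\s,\Z_\ell(1))$ such that the alternating form $p^*\bar y$ is non-degenerate modulo $\ell$.

From now on we regard $V_0$ as a variety over $F$.
An element of $\Gamma_F$ acts on $T_\ell E$ by a scalar $\lambda$, and hence on $\Z_\ell(1)$ by $\lambda^2$. So it acts trivially on $H^2(V_0^\s,\Z_\ell(1))$.
By Lem.\ \ref{lem:cd}, $\bar y$ lifts to a class $y\in H^2(V_0,\Z_\ell(1))$.
By the same lemma, the mod $\ell$ Kummer character of $u$ lifts to a homomorphism $\psi:\Gamma_F\to\Z_\ell$.
Let $V=V_0\times\PP^1$, with coordinate $t$ on the second factor, and put
\[
 x_0=y+\psi\cup(t)\in H^2(F(V),\Z_\ell(1)),\qquad \alpha=x_0\bmod\ell\in\Br(F(V))[\ell].
\]
We now lower the index of $\alpha$ without creating new geometrically unramified classes.

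\begin{lem}\label{lem:W}
There is a smooth projective geometrically integral $F$-variety $W$ of dimension $2n+1$, with a surjective morphism $W\to V$, such that:
\begin{enumerate}
\item[\rm(a)] The index of $\alpha$ over $F(W)$ divides $\ell$.
\item[\rm(b)] Some geometrically integral divisor $D\subset W$ dominates $V_0\times\{0\}$ and has ${\rm ord}_D(t)=1$.
\item[\rm(c)] The map $H^2(V_0^\s,\Z_\ell(1))\to T_\ell\Br(W^\s)$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $\alpha$ by a central simple algebra whose degree is a proper multiple of $\ell$.
Its variety of right ideals of reduced dimension $\ell$ is a twisted Grassmannian. It has a point over a field exactly when the index of $\alpha$ over that field divides $\ell$.
By resolution of singularities, it is the generic fibre of a morphism $P\to V$ with $P$ smooth, projective and geometrically integral over $F$.
We first prove (b) and (c) for $P$.

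Let $\kappa=F(V_0)$.
Take a Brauer-Severi variety for $y\bmod\ell$ over $\kappa(u^{1/\ell})$, and let $L$ be the function field of its Weil restriction to $\kappa$.
Then $F$ is algebraically closed in $L$, and $\alpha$ splits over $L(u^{1/\ell})(\!(t)\!)$.
Hence $P$ has an $L(\!(t)\!)$-point over $V$. By properness it extends to an $L[\![t]\!]$-point.
Let $\xi\in P$ be the image of the closed point. Then $t\in\mathfrak m_\xi\smallsetminus\mathfrak m_\xi^2$.
So $\xi$ is a regular point of a unique component $D_P$ of the divisor of $t$, and this component has multiplicity $1$.
It dominates $V_0\times\{0\}$.
The algebraic closure of $F$ in $F(D_P)$ lies in the normal ring $\mathcal O_{D_P,\xi}$ and so embeds in $L$.
Thus $D_P$ is geometrically integral.

Consider the generic fibre of $P^\s\to V^\s$.
Its geometric Picard group is $\Z$, and the obstruction to descending the generator is $\pm\ell\alpha=0$.
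By the Hochschild-Serre spectral sequence, its Brauer group equals $\Br(F^\s(V))$.
So an element of $T_\ell\Br(P^\s)$ comes from some $\beta\in T_\ell\Br(F^\s(V))$.
The residue of $\beta$ along a prime divisor of $V^\s$ is a $\Z_\ell$-valued character.
A non-zero multiple of this character vanishes over the function field of a divisor of $P^\s$ lying above.
It therefore vanishes on an open subgroup, and is zero.
By purity, $\beta$ lies in $T_\ell\Br(V^\s)=T_\ell\Br(V_0^\s)$, which is a quotient of $H^2(V_0^\s,\Z_\ell(1))$.

Now let $W\subset P$ be a general intersection of $\dim P-\dim V$ hyperplane sections, and put $D=W\cap D_P$.
By Bertini's theorem, $W$ is smooth, $W$ and $D$ are geometrically integral, and ${\rm ord}_D(t)=1$.
All fibres of $P\to V$ and of $D_P\to V_0$ are projective of dimension at least $\dim P-\dim V$, so $W$ meets each of them.
This gives the surjectivity of $W\to V$, as well as (a) and (b).
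Since $\dim W\ge3$, the weak Lefschetz theorem gives $H^2(P^\s,\Z_\ell(1))\cong H^2(W^\s,\Z_\ell(1))$.
So $T_\ell\Br(P^\s)\to T_\ell\Br(W^\s)$ is onto, and (c) follows.
\end{proof}

\begin{proof}[Proof of Thm.\ C]
Let $k=F(W)$. By Lem.\ \ref{lem:cd}, $\cd(k)\le 2n+2$.
Up to sign, the residue of $\alpha_k$ along $D$ is the Kummer character of $u$.
It is non-trivial, because $F\subset K_0^\s(\!(u)\!)$ and $D$ is geometrically integral.
So $\alpha_k$ has period and index $\ell$.
As $\ell$ divides $n+1$, it is the class of an $n$-dimensional Brauer-Severi variety $X$.
It lies in $\Br(k)_{\rm div}$, because it lifts to $x_0$.

Let $x\in H^2(k,\Z_\ell(1))=T_\ell\Br(k)$ be any lift of $\alpha_k$, and write $x=x_0+\ell w$. We show that $x^{n+1}\ne0$.
By Lem.\ \ref{lem:weights}, the residue of $w$ along every prime divisor of $W$ vanishes over $F^\s$.
By purity and Lem.\ \ref{lem:W} (c), the image of $w$ over $F^\s(W)$ comes from a class $w_0\in H^2(V_0^\s,\Z_\ell(1))$.
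As $D$ is geometrically integral, the residue of $w$ along $D$ comes from a homomorphism $\varphi:\Gamma_F\to\Z_\ell$.
Thus
\begin{equation}\label{eq:lift}
 x|_{F^\s(W)}=\bar y+\ell w_0\qquad\text{and}\qquad\partial_Dx=\pm\psi+\ell\varphi .
\end{equation}

The point $p$ and the inclusion $F\subset K_0^\s(\!(u)\!)$ embed $F(V_0)$ in $\Omega(\!(u)\!)$.
Extend this to an embedding of $F(D)$ in a finite extension $\Omega'$ of $\Omega(\!(u)\!)$.
By Lem.\ \ref{lem:W} (b), the completion of $k$ along $D$ is $F(D)(\!(t)\!)$. So $k$ embeds in $\Omega'(\!(t)\!)$.
The absolute Galois group of this field is an open subgroup of the abelian group
\[
 \Gamma_{\Omega(\!(u)\!)(\!(t)\!)}=\Gamma_\Omega\times\Zh e_u\times\Zh e_t ,
\]
where $e_u$ and $e_t$ are dual to the Kummer characters of $u$ and $t$.
Its $\Q_\ell$-cohomology is the exterior algebra on the dual of
\[
 U=U_0\oplus\Q_\ell e_u\oplus\Q_\ell e_t,\qquad U_0=\Gamma_\Omega\otimes_{\Zh}\Q_\ell .
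\]
So $x$ restricts to an alternating form $b$ on the $(2n+2)$-dimensional space $U$.

The subgroup $\Gamma_\Omega\times\Zh e_t$ fixes $F^\s\subset\bigcup_rK_0^\s(\!(u^{1/r})\!)$.
By the first equation in (\ref{eq:lift}), the restriction of $b$ to $U_0\oplus\Q_\ell e_t$ is the pullback of the form $p^*(\bar y+\ell w_0)$ on $U_0$.
Hence $b$ is non-degenerate on $U_0$, and $e_t$ is orthogonal to $U_0$.
Contraction with $e_t$ is, up to sign, the residue map. So the second equation gives
\[
 \pm b(e_t,e_u)=\pm\psi(e_u)+\ell\varphi(e_u).
\]
This is non-zero, since $\psi(e_u)\in\Z_\ell^\times$ and $\varphi(e_u)\in\Z_\ell$.
Therefore $b$ is non-degenerate on $U$. It follows that $b^{n+1}\ne0$, and so $x^{n+1}\neq0$.

By Lem.\ \ref{lem:chern}, the $\ell$-component of the Chern class of a homotopy rational point of $X$ would be a lift of $\alpha_k$ with vanishing $(n+1)$-st power.
So $X(hk)$ is empty. By Thm.\ A (i), this also forces $\cd(k)=2n+2$.
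\end{proof}

\end{document}
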